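\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\half}{\tfrac12}
\newcommand{\lt}{\triangleright}
\newcommand{\ox}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Dirac operators on the Podle\'s spheres from two weighted shifts}
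\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of D\c{a}browski, D'Andrea, Landi and Wagner
that every Podle\'s sphere carries an equivariant, even, regular, isospectral
spectral triple with dimension spectrum $\{1,2\}$, which is real up to
infinitesimals of arbitrary order. The explicit matrix coefficients of the spin
representation are not needed. Equivariance writes the generators in terms of two
weighted shifts and two scalar sequences, and one commutation relation gives the
limits of the sequences. The commutant property and the first order condition then
follow together from a four-line computation.
\end{abstract}

\section{Introduction}

We return to the spectral triples on the quantum spheres $S^2_{qt}$ of Podle\'s
\cite{Pod}, $0<q<1$, $0\le t\le1$, found by D\c{a}browski, D'Andrea, Landi and Wagner
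\cite{DDLW}. These triples are even and $\U_q(\mathrm{su}(2))$-equivariant, and have
the Dirac spectrum of the round sphere. They are regular, with dimension spectrum
$\{1,2\}$, and have a real structure modulo infinitesimals of arbitrary order. We
reprove all of this, for all $q$ and $t$ and with the same ideals of infinitesimals,
in Theorems~\ref{main} and~\ref{analytic}.

The standard sphere had been treated earlier in \cite{DS}, with an exponentially
growing spectrum, and the equatorial sphere in \cite{DLPS}. The general proof in
\cite{DDLW} starts from the explicit matrix coefficients of the spin representation
computed in \cite{SW}. It approximates them in one way for the real structure and in
another for the dimension spectrum, and checks the commutant property and the first
order condition by separate direct computations, which are left to the reader. The
account in \cite[Chapter~3]{DA} also estimates the explicit coefficients. Wagner
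\cite{Wag} obtains triples by restriction from the one on $SU_q(2)$ of \cite{DLSSV},
but these admit an equivariant grading only on the equatorial sphere.

Here a single approximation does all the work, and it is derived without the
coefficients. By the Clebsch--Gordan rule, the generators are quadratic expressions
in two weighted shifts $\alpha,\beta$ on $\ell^2(\N_0)\ox\ell^2(\N_0)$, with two
unknown sequences as coefficients. The relation $(x_0-t)x_1=q^2x_1(x_0-t)$ forces
these sequences to converge exponentially. Commuting with the Dirac operator
essentially multiplies a word in $\alpha,\beta$ by its degree, so the first order
condition reduces to the commutant property. The latter holds because the real
structure exchanges the two tensor factors.

Several of the tools are known. The shifts are normalized $q$-oscillators
\cite{Bie,Mac}, and Proposition~\ref{exact} is an instance of the Wigner--Eckart
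theorem (cf.~\cite{KS}). Computing with tensor products of weighted shifts modulo
smoothing operators is the method of Connes \cite{CSU}, and approximate
representations were applied to real structures in \cite{DLSSV}. The limit
expressions \eqref{limit} are those of the embedding of the spheres into $SU_q(2)$,
which is used, with different shifts, in \cite[Section~8]{DDLW}. Lemma~\ref{commute}
is the simplest case of the asymptotic commutation of left and right creation
operators, see \cite[Lemma~4.3]{HN} and the earlier \cite{VV}. Everything we need of
this is proved below. Apart from textbook facts, the two theorems use only the
existence of the spin representation, as stated in Proposition~\ref{SW}.

\section{Preliminary definitions}

We follow \cite{CBook,CReal,CM}, with the weakened reality conditions of \cite{DLPS}.
A \emph{spectral triple} $(\A,\HH,D)$ consists of a unital $*$-algebra with a faithful
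bounded $*$-representation $\pi$ on $\HH$, and a self-adjoint operator $D$ with
compact resolvent such that all $[D,\pi(a)]$ are bounded. It is
\emph{$2^+$-summable} if the $n$-th singular value of $(1+D^2)^{-1/2}$ is
$O(n^{-1/2})$. It is \emph{even} if there is a self-adjoint unitary $\gamma$ that
commutes with $\pi(\A)$ and anticommutes with $D$. A compact operator is an
\emph{infinitesimal of arbitrary order} if its singular values decay faster than
every power.

\begin{df}
Let $\I$ be an ideal of infinitesimals of arbitrary order. A \emph{real structure
modulo $\I$} on an even triple of dimension $2$ is an antiunitary $J$ with $J^2=-1$,
$JD=DJ$, $J\gamma=-\gamma J$ and
\begin{equation}\label{real}
[\pi(a),J\pi(b)J^{-1}]\in\I,\qquad [[D,\pi(a)],J\pi(b)J^{-1}]\in\I,\qquad a,b\in\A .
\end{equation}
\end{df}

Suppose that $\A$ is a left module $*$-algebra over a Hopf $*$-algebra $\U$, and that
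$\U$ is $*$-represented on a dense subspace $\W\subset\HH$. The data are
\emph{equivariant} if they preserve $\W$ and satisfy the following on $\W$, for all
$h\in\U$. First, $h\,\pi(a)=\pi(h_{(1)}\lt a)\,h_{(2)}$, or equivalently
\begin{equation}\label{equiv}
\pi(h\lt a)=h_{(1)}\,\pi(a)\,S(h_{(2)}).
\end{equation}
Second, $D$ and $\gamma$ commute with $h$. Third, $J$ is the antiunitary part of a
closed antilinear operator $T$ with $Th=S(h)^*T$.

Put $\delta=[|D|,\,\cdot\,]$. The triple is \emph{regular} if $\pi(\A)$ and
$[D,\pi(\A)]$ lie in the domain of every power of $\delta$. Their images under these
powers then generate an algebra $\Psi^0$. If the functions
$\zeta_T(z)=\Tr(T|D|^{-z})$, $T\in\Psi^0$, extend meromorphically to $\C$, the set of
all their poles is the \emph{dimension spectrum}. We set $|D|^{-z}=0$ on $\ker D$.

\section{The spheres and their symmetries}

Fix $q\in(0,1)$ and $t\in[0,1]$. Write $[n]=(q^n-q^{-n})/(q-q^{-1})$ and
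$\mu=(1+q^2)^{1/2}$. The $*$-algebra $\A=\A(S^2_{qt})$ has generators $x_0=x_0^*$ and
$x_1$. In terms of $y=x_0-t$, its relations are
\begin{subequations}\label{rel}
\begin{align}
y\,x_1&=q^2x_1\,y,\label{rel1}\\
\mu^2x_1^*x_1&=\mu^4(1-t)-q^2y\,(q^2y+\mu^2t),\label{rel2}\\
\mu^2x_1x_1^*&=\mu^4(1-t)-y\,(y+\mu^2t).
\end{align}
\end{subequations}
These are the relations of \cite{DDLW}, where $x_{-1}=-q^{-1}x_1^*$.

The Hopf $*$-algebra $\U=\U_q(\mathrm{su}(2))$ is generated by $k^{\pm1}$, $f$ and
$e=f^*$, with $k=k^*$, $kf=qfk$ and $(q-q^{-1})[f,e]=k^2-k^{-2}$. The element $k$ is
group-like, $\Delta h=h\ox k+k^{-1}\ox h$ for $h=e,f$, and $S(f)=-qf$,
$S(e)=-q^{-1}e$. The spin $l$ module $\V^l$, $l\in\half\N_0$, has an orthonormal basis
$v^l_m$, $m=-l,\dots,l$. We relabel it as $\ket{r,s}=v^l_m$, with $r=l+m$ and
$s=l-m$. Then $k\ket{r,s}=q^{(r-s)/2}\ket{r,s}$ and
\begin{equation}\label{spin}
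f\ket{r,s}=\sqrt{[r+1][s]}\,\ket{r+1,s-1},\qquad
e\ket{r,s}=\sqrt{[r][s+1]}\,\ket{r-1,s+1}.
\end{equation}
The algebra $\A$ is a $\U$-module $*$-algebra in which the $x_m$ transform as the
$v^1_m$. In particular,
\begin{equation}\label{action}
k\lt x_1=qx_1,\qquad f\lt x_1=0,\qquad e\lt x_1=q^{-1/2}\mu\,x_0 .
\end{equation}

\section{Equivariant representations}

\subsection{The spin representation}

Let $\M=\bigoplus_{l=1/2,\,3/2,\dots}\V^l$ (algebraic direct sum).

\begin{prop}[{\cite[Theorems 3.1 and 4.1]{SW}}]\label{SW}
The line bundles of winding numbers $\pm1$ give faithful, bounded, equivariant
$*$-representations $\pi_\pm$ of $\A$ on $\M$, in which $\pi_\pm(x_1)v^l_l$ is a
positive multiple of $v^{l+1}_{l+1}$.
\end{prop}

In \cite{SW} these act by left multiplication on subspaces of $\A(SU_q(2))$ with the
Haar inner product. So they are bounded, and they are faithful because that algebra
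has no zero divisors. The last property is the phase convention by which the basis
is defined there, and the same basis is used in \cite{DDLW}.

The \emph{spin representation} is $\pi=\pi_+\oplus\pi_-$ on $\W=\M\oplus\M$, with
completion $\HH$. We write $v^l_{m,\pm}$ for the basis and $\W^l=\V^l\oplus\V^l$.

\subsection{Two weighted shifts}

The labels $(r,s)$ identify $\V=\bigoplus_{l\in\frac12\N_0}\V^l$ with a dense subspace
of $\ell^2(\N_0)\ox\ell^2(\N_0)$. On $\V$ and on $\W$, let $\Lambda$ be multiplication
by the spin $l$. An operator has \emph{degree} $\nu$ if it maps spin $l$ to spin
$l+\nu$ for every $l$. It is \emph{banded} if it is a finite sum of operators having
a degree.

Define $w\ket{n}=(1-q^{2n+2})^{1/2}\ket{n+1}$ and $Q\ket{n}=q^n\ket{n}$ on
$\ell^2(\N_0)$, so that
\begin{equation}\label{wQ}
Qw=q\,wQ,\qquad [w^*,w]=(1-q^2)Q^2 .
\end{equation}
Our two shifts are
\[
\alpha=w\ox1,\qquad \beta=Q\ox w .
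\]
They are bounded, have degree $\half$, and satisfy $\beta\alpha=q\alpha\beta$ and
\begin{equation}\label{diag}
\alpha^*\alpha-\beta^*\beta=1+q^{4\Lambda+2}-\mu^2Q^2\ox1=1-q^{4\Lambda+4}-\mu^2\beta^*\beta .
\end{equation}
The banded operators on $\V$ form a $\U$-module $*$-algebra under
$h\lt T=h_{(1)}TS(h_{(2)})$. Each block $\Hom(\V^l,\V^{l'})$ is a submodule isomorphic
to $\V^{l'}\ox\V^l$.

\begin{lem}\label{doublet}
For $T=\alpha$ and $T=\beta^*$ one has $k\lt T=q^{1/2}T$ and $f\lt T=0$. Moreover,
$e\lt\alpha=\beta$ and $e\lt\beta^*=-q^{-1}\alpha^*$.
\end{lem}

\begin{proof}
The statement about $k$ is clear. It gives $(h\lt\alpha)k=h\alpha-q^{-1/2}\alpha h$ for
$h=e,f$. With $\lambda=(q^{-1}-q)^{1/2}$ we have
$(1-q^{2n})^{1/2}=\lambda q^{n/2}[n]^{1/2}$ and $[r+1]-q^{-1}[r]=q^r$. Hence
\begin{align*}
f\alpha\ket{r,s}&=\lambda q^{(r+1)/2}\sqrt{[r+1][r+2][s]}\,\ket{r+2,s-1}
 =q^{-1/2}\alpha f\ket{r,s},\\
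(e\alpha-q^{-1/2}\alpha e)\ket{r,s}
 &=\lambda q^{(r+1)/2}\sqrt{[s+1]}\,\big([r+1]-q^{-1}[r]\big)\ket{r,s+1}=\beta k\ket{r,s}.
\end{align*}
So $f\lt\alpha=0$ and $e\lt\alpha=\beta$. Each block of $\alpha$ is thus a highest weight
vector of weight $\half$ in a finite dimensional module, whence $e\lt\beta=0$ and
$f\lt\beta=\alpha$. The statements about $\beta^*$ follow from
$(f\lt T)^*=-q\,e\lt T^*$.
\end{proof}

\subsection{The generators}

In this subsection we fix one of $\pi_\pm$ and omit it from the notation.

\begin{prop}\label{exact}
There are operators $A$ and $B$ on $\M$, acting on $\V^l$ as scalars $A_l>0$ and $B_l$,
such that
\begin{align}
x_1&=\mu\,(\alpha^2A-\beta^*\alpha\,B-qA\beta^{*2}),\label{x1}\\
x_0&=\mu^2(\alpha\beta A+A\beta^*\alpha^*)+(\alpha^*\alpha-\beta^*\beta)B.\label{x0}
\end{align}
\end{prop}

\begin{proof}
By \eqref{equiv} and \eqref{action}, each block of $x_1$ is a highest weight vector of
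weight $1$ in $\Hom(\V^l,\V^{l'})$, or zero. By the Clebsch--Gordan rule, such vectors
span a line if $|l-l'|\le1$, and there are none otherwise. By Lemma~\ref{doublet}, the
lines for $l'-l=1,0,-1$ contain the blocks of $\alpha^2$, $\beta^*\alpha$,
$\beta^{*2}$. These blocks are nonzero, as one sees on $\ket{0,2l}$. Therefore
\[
x_1=\mu\,(\alpha^2A-\beta^*\alpha\,B-qC\beta^{*2})
\]
for some functions $A,B,C$ of the spin, and $A_l>0$ by Proposition~\ref{SW}.
Lemma~\ref{doublet} and the coproduct of $e$ give
\[
e\lt\alpha^2=q^{-1/2}\mu^2\alpha\beta,\quad
e\lt(\beta^*\alpha)=-q^{-1/2}(\alpha^*\alpha-\beta^*\beta),\quad
e\lt\beta^{*2}=-q^{-3/2}\mu^2\beta^*\alpha^* .
\]
As $A,B,C$ commute with $\U$, Equation \eqref{action} yields
$x_0=\mu^2(\alpha\beta A+C\beta^*\alpha^*)+(\alpha^*\alpha-\beta^*\beta)B$. Finally,
$x_0=x_0^*$ forces $C=A$.
\end{proof}

From now on, $\kappa=2$ if $t<1$ and $\kappa=1$ if $t=1$.

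\begin{lem}\label{asym}
One has $A_l=\sqrt{1-t}+O(q^{\kappa l})$ and $B_l=t+O(q^{2l})$.
\end{lem}

\begin{proof}
Let $n=l-\half$. The unit vector $v=v^l_l=\ket{2l,0}$ is a multiple of
$x_1^n\ket{1,0}$, and $y^jx_1^n=q^{2nj}x_1^ny^j$ by \eqref{rel1}. Since $y$ is
self-adjoint, Jensen's inequality gives
\[
\|yv\|^j\le\|y^jv\|\le K_l\,\big(q^{2n}\|y\|\big)^j,\qquad j\ge1,
\]
with $K_l$ independent of $j$. Taking $j$-th roots and letting $j\to\infty$, we get
$\|yv\|\le q^{2l-1}\|y\|$. Now \eqref{x0} with \eqref{diag}, and \eqref{x1} with
\eqref{rel2}, give
\begin{align}
(1-q^{4l})\,B_l&=\langle v,x_0v\rangle=t+O(q^{2l}),\label{Bl}\\
(1-q^{4l+2})(1-q^{4l+4})\,A_l^2&=\mu^{-2}\|x_1v\|^2=1-t+O(q^{2l}).\notag
\end{align}
It remains to take the positive square root, which halves the exponent when $t=1$.
\end{proof}

\section{Equivariant Dirac operators}

Call a banded operator on $\V$ or $\W$ \emph{negligible} if its restriction to spin
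$l$ has norm $O(q^{\theta l})$ for every $\theta<\kappa$. An operator of a given degree
has as its norm the supremum of the norms of these restrictions. So the negligible
operators form a $*$-ideal in the algebra of bounded banded operators. This ideal is
also stable under multiplication by $\Lambda$ on either side. We denote it by $\NN$
in the case of $\W$.

A word of even length in $\alpha,\beta,\alpha^*,\beta^*$ preserves $\M$, and we let it
act in the same way on both summands of $\W$. Let $\LL$ be the unital $*$-algebra
spanned by these words. Proposition~\ref{exact}, Lemma~\ref{asym} and \eqref{diag}
show that, modulo $\NN$,
\begin{equation}\label{limit}
\begin{aligned}
\pi(x_1)&\equiv\mu\big(\sqrt{1-t}\,(\alpha^2-q\beta^{*2})-t\beta^*\alpha\big),\\
\pi(y)&\equiv\eta:=\mu^2\big(\sqrt{1-t}\,(\alpha\beta+\beta^*\alpha^*)-t\beta^*\beta\big).
\end{aligned}
\end{equation}
Fix real numbers $c_1\ne0$ and $c_2$. Put $Fv^l_{m,\pm}=v^l_{m,\mp}$, and let $D$ be
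the closure of $(c_1\Lambda+c_2)F$. It is self-adjoint, with core $\W$.

\begin{prop}\label{Dirac}
For all $a\in\A$, one has $\pi(a)\in\LL+\NN$ and $[D,\pi(a)]\in F\LL+\NN$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{limit}, since $\LL+\NN$ is a $*$-algebra. For the
second, $[D,\NN]\subset\NN$, and a word $T\in\LL$ of degree $\nu$ commutes with $F$, so
that $[D,T]=c_1\nu FT$.
\end{proof}

\section{The real structure}

Define an antiunitary operator on $\HH$ by
\[
Jv^l_{m,\pm}=(-1)^{m+1/2}\,v^l_{-m,\mp}.
\]
The reflection $m\mapsto-m$ exchanges $r$ and $s$. Accordingly, let $\RR$ be defined
like $\LL$, but with $1\ox w$ and $w\ox Q$ in place of $\alpha$ and $\beta$. A word
$T\in\LL$ has a real matrix and shifts $m$ by a fixed integer. Hence $JTJ^{-1}$ is, up
to sign, the corresponding word in $\RR$. Also $J$ preserves every $\W^l$. Thus
\begin{equation}\label{JLJ}
J\LL J^{-1}=\RR,\qquad J\NN J^{-1}=\NN .
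\end{equation}

\begin{lem}\label{commute}
One has $[\LL,\RR]\subset\NN$.
\end{lem}

\begin{proof}
By the Leibniz rule it suffices to consider single letters, acting on $\V$. For
$u,u'\in\{w,w^*\}$,
\begin{align*}
[u\ox1,\,1\ox u']&=0,\\
[u\ox1,\,u'\ox Q]&=[u,u']\ox Q,\\
[Q\ox u,\,1\ox u']&=Q\ox[u,u'],\\
[Q\ox u,\,u'\ox Q]&=Qu'\ox uQ-u'Q\ox Qu .
\end{align*}
By \eqref{wQ}, each right hand side is a bounded banded operator times
$Q\ox Q=q^{2\Lambda}$, and so is negligible.
\end{proof}

\section{The equivariant real even spectral triple}

Put $\gamma v^l_{m,\pm}=\pm v^l_{m,\pm}$ and $L_q=q^\Lambda$. Let $\I(L_q^\theta)$ be
the two-sided ideal generated by $L_q^\theta$ in the bounded operators on $\HH$. Since
$\dim\W^l=4l+2$, it consists of infinitesimals of arbitrary order when $\theta>0$.

\begin{thm}[{\cite[Proposition 7.2]{DDLW}}]\label{main}
For all $q\in(0,1)$ and $t\in[0,1]$, the datum $(\A,\HH,D,J,\gamma)$ is an equivariant,
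$2^+$-summable, real even spectral triple. The conditions \eqref{real} hold with
$\I=\I(L_q^\theta)$ for every $\theta\in(0,2)$ if $t<1$, and for every $\theta\in(0,1)$
if $t=1$. For $c_1=1$ and $c_2=\half$, the triple is isospectral to the round sphere.
\end{thm}

\begin{proof}
The eigenvalues of $D$ on $\W^l$ are $\pm(c_1l+c_2)$, each with multiplicity $2l+1$.
This gives the compact resolvent and the summability. For $c_1=1$ and $c_2=\half$ it
is the Dirac spectrum of the round sphere. The commutators $[D,\pi(a)]$ are bounded by
Proposition~\ref{Dirac}.

By their definitions, $\gamma$ commutes with $\pi(\A)$ and anticommutes with $D$ and
$J$, while $J^2=-1$ and $JD=DJ$. The operators $D$ and $\gamma$ commute with $\U$. By
\eqref{spin}, conjugation by $J$ sends $k,f,e$ to $k^{-1},-e,-f$. Conjugation by $Jk$
therefore sends them to $k^{-1},-qe,-q^{-1}f$, and so sends every $h\in\U$ to
$S(h)^*$. As $k$ is positive, $J$ is the antiunitary part of the closure of $Jk$.
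Hence $J$ is equivariant.

Finally, Proposition~\ref{Dirac} and \eqref{JLJ} place both commutators in
\eqref{real} in
\[
[\,\LL+F\LL+\NN,\ \RR+\NN\,].
\]
This is contained in $\NN$ by Lemma~\ref{commute}, because $F$ commutes with $\RR$.
For $T\in\NN$ and $\theta<\kappa$ the operator $TL_q^{-\theta}$ is bounded, so
$T\in\I(L_q^\theta)$.
\end{proof}

The non-triviality of the triple, \cite[Proposition 7.5]{DDLW}, can also be read off
from \eqref{x0}. Here, and only here, we have to tell $\pi_+$ from $\pi_-$. For this we
quote one value from \cite[Theorem 4.1]{SW}, in the normalization of
\cite[Proposition~4.1]{DDLW}:
\begin{equation}\label{gap}
\big\langle v^l_l,\big(\pi_+(x_0)-\pi_-(x_0)\big)v^l_l\big\rangle=\frac{(2-t)[2]}{q\,[2l+2]}\,.
\end{equation}
The relations \eqref{rel} show that the following matrix is a projection
(cf.~\cite{BM}):
\[
p=\frac{1}{(2-t)\mu^2}
\begin{pmatrix}\mu^2+y&-\mu x_1\\-\mu x_1^*&\mu^2(1-t)-q^2y\end{pmatrix}.
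\]

\begin{prop}
The even Fredholm module $(\A,\HH,F)$ is $1$-summable, and its index pairing with $p$
is $1$.
\end{prop}

\begin{proof}
By Proposition~\ref{Dirac}, $[F,\pi(a)]$ is negligible, hence of trace class. The
pairing is \cite{CBook}
\[
\half\Tr\big(\gamma F[F,\pi(p)]\big)=\frac{1-q^2}{(2-t)\mu^2}\,\Tr\big(\pi_+(x_0)-\pi_-(x_0)\big).
\]
By \eqref{Bl} and \eqref{gap}, the values of $B_l$ for $\pi_+$ and $\pi_-$ differ by
$(2-t)\mu^2/\big((1-q^2)q^{2l+1}[2l][2l+2]\big)$. By \eqref{x0} and \eqref{diag}, the
contribution of $\V^l$ to the pairing is then
\[
\frac{(2l+1)(q^{2l+1}+q^{-2l-1})-[2][2l+1]}{[2l][2l+2]}=\frac{2l}{[2l]}-\frac{2l+2}{[2l+2]}\,.
\]
Here we used $q^n+q^{-n}=[n+1]-[n-1]$ and $[2][n]=[n+1]+[n-1]$. The sum over
$l=\half,\tfrac32,\dots$ telescopes to $1$.
\end{proof}

\section{Analytic properties}

\begin{thm}[{\cite[Propositions 8.1 and 8.3]{DDLW}}]\label{analytic}
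The spectral triple $(\A,\HH,D)$ is regular. Its dimension spectrum is $\{1,2\}$, and
all poles are simple.
\end{thm}

\begin{proof}
Let $d=c_2/c_1$. The algebra $\PP=\LL+F\LL+\NN$ consists of bounded operators and
contains $\pi(\A)$ and $[D,\pi(\A)]$. Since $|D|=|c_1|(\Lambda+d)$ on all but finitely
many $\W^l$, the argument of Proposition~\ref{Dirac} gives $\delta(\PP)\subset\PP$. So
the triple is regular, and $\Psi^0\subset\PP$.

For $T\in\PP$, let $\tau_l(T)$ be the sum of the diagonal entries of $T$ on $\W^l$. We
claim that there are constants $\rho(T)$ and $\rho'(T)$ with
\begin{equation}\label{trace}
\tau_l(T)=\rho(T)\,(l+d)+\rho'(T)+O(q^{l/2}).
\end{equation}
This is clear on $\NN$, and $\tau_l$ vanishes on $F\LL$. A word in $\LL$ has the form
$X\ox Y$, where $X$ and $Y$ are words in $w,w^*,Q$. These are weighted shifts whose
$n$-th weights are, for large $n$, fixed products of factors $(1-q^{2(n+i)})^{1/2}$ and
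$q^{n+i}$. So their diagonal entries have the form $X_\infty+\xi_n$ and
$Y_\infty+\xi'_n$, with $\xi_n,\xi'_n=O(q^n)$. The claim follows from
\[
\sum_{r+s=2l}(X_\infty+\xi_r)(Y_\infty+\xi'_s)
=(2l+1)X_\infty Y_\infty+Y_\infty\sum_{r\ge0}\xi_r+X_\infty\sum_{s\ge0}\xi'_s+O(lq^{2l}).
\]

Choose a spin $l_0$ of $\W$ with $l_0+d>0$. By \eqref{trace}, up to an entire function,
\[
\zeta_T(z)=|c_1|^{-z}\big(\rho(T)\,\zeta(z-1,l_0+d)+\rho'(T)\,\zeta(z,l_0+d)\big).
\]
Here $\zeta(z,\cdot)$ is the Hurwitz zeta function, whose only singularity is a simple
pole at $z=1$. Thus $\zeta_T$ has at most simple poles, at $1$ and $2$.

The pole at $2$ occurs because $\rho(1)=4$. For the pole at $1$, take $T=\pi(y)^2$. By
\eqref{limit},
\[
\tau_l(T)=2\sum_{r+s=2l}\big\|\eta\ket{r,s}\big\|^2+o(1).
\]
Each term of $\eta$ contains $\beta$ or $\beta^*$, so $\|\eta\ket{r,s}\|=O(q^r)$
uniformly in $s$. Hence $\tau_l(T)$ is bounded and $\rho(T)=0$. Keeping only the term
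$r=0$, we get
\[
\rho'(T)=\lim_{l\to\infty}\tau_l(T)\ge2\mu^4\big((1-t)(1-q^2)+t^2\big)>0 .\qedhere
\]
\end{proof}

\begin{rem}
For a word, $\rho(X\ox Y)=4X_\infty Y_\infty$. This is $4$ for words of degree $0$ in
$\alpha,\alpha^*$ alone, and $0$ otherwise. By \eqref{limit}, the residue of
$\zeta_{\pi(a)}$ at $2$ is therefore $4c_1^{-2}$ times the mean of $a$ over the
classical points $x_0=t$, $x_1=\mu\sqrt{1-t}\,\omega$, $|\omega|=1$. This recovers
\cite[Proposition 8.4]{DDLW}.
\end{rem}

\section{Final remarks}

The same argument covers the ungraded real triples of \cite[Proposition 6.5]{DDLW}.
There $D$ and $J$ are replaced by $W^*(\Lambda M_1+M_0)W$ and $W^*FJW$. The $M_i$ are
real diagonal matrices acting on the label $\pm$, with $M_1$ invertible. The operator
$W$ acts on that label in $\W^l$ by a unitary $W_l$, where
$\|W_lW_{l+1}^*-1\|=O(q^{\sigma l})$ for some $\sigma\in(0,\kappa]$. Define $\NN$ with
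$\sigma$ in place of $\kappa$. Modulo $\NN$, the operator $W$ is then the constant
matrix $\lim_lW_l$, which commutes with $\LL$ and $\RR$. So
$[D,\pi(a)]\in\mathrm{Mat}_2(\C)\ox\LL+\NN$ and $J\pi(b)J^{-1}\in\RR+\NN$.
Lemma~\ref{commute} gives \eqref{real} with $\I=\I(L_q^\theta)$ for every
$\theta\in(0,\sigma)$.

\begin{thebibliography}{99}

\bibitem{Bie} L.~C. Biedenharn, \emph{The quantum group $SU_q(2)$ and a $q$-analogue of
the boson operators}, J. Phys. A \textbf{22} (1989), L873--L878.

\bibitem{BM} T. Brzezi\'nski and S. Majid, \emph{Quantum geometry of algebra
factorisations and coalgebra bundles}, Commun. Math. Phys. \textbf{213} (2000), 491--521.

\bibitem{CBook} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{CReal} A. Connes, \emph{Noncommutative geometry and reality}, J. Math. Phys.
\textbf{36} (1995), 6194--6231.

\bibitem{CSU} A. Connes, \emph{Cyclic cohomology, quantum group symmetries and the local
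index formula for $SU_q(2)$}, J. Inst. Math. Jussieu \textbf{3} (2004), 17--68.

\bibitem{CM} A. Connes and H. Moscovici, \emph{The local index formula in noncommutative
geometry}, Geom. Funct. Anal. \textbf{5} (1995), 174--243.

\bibitem{DDLW} L. D\c{a}browski, F. D'Andrea, G. Landi and E. Wagner, \emph{Dirac
operators on all Podle\'s quantum spheres}, J. Noncommut. Geom. \textbf{1} (2007),
213--239; arXiv:math/0606480, whose numbering we use.

\bibitem{DLPS} L. D\c{a}browski, G. Landi, M. Paschke and A. Sitarz, \emph{The spectral
geometry of the equatorial Podle\'s sphere}, C. R. Math. Acad. Sci. Paris \textbf{340}
(2005), 819--822.

\bibitem{DLSSV} L. D\c{a}browski, G. Landi, A. Sitarz, W. van Suijlekom and
J.~C. V\'arilly, \emph{The Dirac operator on $SU_q(2)$}, Commun. Math. Phys.
\textbf{259} (2005), 729--759.

\bibitem{DS} L. D\c{a}browski and A. Sitarz, \emph{Dirac operator on the standard
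Podle\'s quantum sphere}, Banach Center Publ. \textbf{61} (2003), 49--58.

\bibitem{DA} F. D'Andrea, \emph{Noncommutative Geometry and Quantum Group Symmetries},
Ph.D. thesis, SISSA, 2007; arXiv:0811.3187.

\bibitem{HN} E. Habbestad and S. Neshveyev, \emph{Subproduct systems with quantum group
symmetry}, arXiv:2111.10911.

\bibitem{KS} A. Klimyk and K. Schm\"udgen, \emph{Quantum Groups and Their
Representations}, Springer, 1997.

\bibitem{Mac} A.~J. Macfarlane, \emph{On $q$-analogues of the quantum harmonic oscillator
and the quantum group $SU(2)_q$}, J. Phys. A \textbf{22} (1989), 4581--4588.

\bibitem{Pod} P. Podle\'s, \emph{Quantum spheres}, Lett. Math. Phys. \textbf{14} (1987),
193--202.

\bibitem{SW} K. Schm\"udgen and E. Wagner, \emph{Representations of cross product
algebras of Podle\'s quantum spheres}, J. Lie Theory \textbf{17} (2007), 751--790;
arXiv:math/0305309.

\bibitem{VV} S. Vaes and R. Vergnioux, \emph{The boundary of universal discrete quantum
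groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007), 35--84.

\bibitem{Wag} E. Wagner, \emph{Restricting the bi-equivariant spectral triple on quantum
$SU(2)$ to the Podle\'s spheres}, arXiv:1802.06114.

\end{thebibliography}

\end{document}
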